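\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ind}{\mathbb I}

\begin{document}

\title[First-passage times via the reflected walk]
{First-passage times over moving boundaries via the reflected walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_g$ be the first time at which a random walk $S_n$ with i.i.d.\
increments falls to or below a sequence $g_n$. Denisov, Sakhanenko and Wachtel
found the asymptotics of $\pr(T_g>n)$ for oscillating walks such that $S_n/c_n$
has a stable limit and $g_n=o(c_n)$. We give a short proof of their theorem. It
rests on a Wald-type identity for the reflected walk, which reduces the problem
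to Karamata's Tauberian theorem. The same argument extends the theorem to all
walks satisfying Spitzer's condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ real random variables, and put $S_0=0$ and
$S_n=X_1+\cdots+X_n$. Given real numbers $g_1,g_2,\ldots$, we are interested in
the tail of
$$
T_g:=\min\{n\ge1:S_n\le g_n\}.
$$

The benchmark is the zero boundary. Write
$$
\tau_0:=\min\{n\ge1:S_n\le0\},\qquad \tau^+:=\min\{n\ge1:S_n>0\}
$$
for the first ladder epochs. Under Spitzer's condition, which we take in the
form
\begin{equation}\label{Spitzer}
\pr(S_n>0)\to\rho\in(0,1),
\end{equation}
both are a.s.\ finite, and there is a slowly varying function $L$ such that
\begin{equation}\label{tau0}
\pr(\tau_0>n)\sim n^{\rho-1}L(n);
\end{equation}
see Rogozin \cite{R71} or \cite[Theorem 8.9.12]{BGT}. (Limits are as
$n\to\infty$ unless we say otherwise.) Other boundaries are compared with this
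one by means of the renewal function
$$
V(x):=\sum_{j=0}^\infty\pr(\chi_1+\cdots+\chi_j<x),\qquad x\in\mathbb R,
$$
where the $\chi_i$ are independent copies of $-S_{\tau_0}$. Note that $V(x)=0$
for $x\le0$ and $V(x)\ge1$ for $x>0$.

For monotone boundaries, Greenwood and Novikov \cite{GN87} and Denisov and
Wachtel \cite{DW16} gave integral tests under which $\pr(T_g>n)/\pr(\tau_0>n)$
has a finite positive limit. For general boundaries this ratio need not
converge. Its behaviour is described by
$$
U_g(n):=\e[V(S_n-g_n);T_g>n],\qquad n\ge1.
$$
Call the walk \emph{asymptotically stable} if, for some $c_n>0$, the sequence
$S_n/c_n$ converges in distribution to a stable random variable $Y$ with
$\rho:=\pr(Y>0)\in(0,1)$. This covers the classes $\mathcal D(\alpha,\beta)$
considered in \cite{DSW19}. For such a walk \eqref{Spitzer} holds, and $c_n$ is
regularly varying of index $1/\alpha$, where $\alpha$ is the index of $Y$. Our
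purpose is to give a short proof of the following result of Denisov, Sakhanenko
and Wachtel \cite[Theorem 1]{DSW19}.

\begin{theorem}\label{T1}
Let the walk be asymptotically stable, let $g_n=o(c_n)$, and suppose that
$\pr(T_g>n)>0$ for every $n$. Then $U_g$ is positive, finite and slowly
varying, and
\begin{equation}\label{main}
\frac{\pr(T_g>n)}{\pr(\tau_0>n)}\sim U_g(n).
\end{equation}
\end{theorem}

The paper \cite{DSW19} also contains criteria for the boundedness of $U_g$ and
a conditional limit theorem, which we do not consider here.

Stability enters our argument only through the size of
$G_n:=\max_{1\le k\le n}|g_k|$, so we obtain a more general statement at no
extra cost.

\begin{theorem}\label{T2}
Suppose that \eqref{Spitzer} holds, that $\pr(T_g>n)>0$ for every $n$, and that
\begin{equation}\label{small}
V(G_n)\pr(\tau_0>n)\to0.
\end{equation}
Then all conclusions of Theorem~\ref{T1} hold.
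\end{theorem}

For example, \eqref{Spitzer} holds for every non-degenerate symmetric walk,
whether or not it belongs to a domain of attraction.

The proof in \cite{DSW19} follows the universality approach of \cite{DSW18};
see \cite{DW26} for a recent exposition in the Brownian case. The walk is
stopped on reaching a high level, the overshoot is estimated from the tail of
$X$, and the rest of the path is handled by Doney's asymptotics for constant
boundaries at distance $o(c_n)$, which are uniform in that distance
\cite[Corollary 3]{D12}. The regular variation of $V$ and the convergence of
$V(c_n)\pr(\tau_0>n)$ are used as well. We know of no other proof of
Theorem~\ref{T1}.

None of these ingredients is needed below. Instead of estimating $\pr(T_g>n)$
directly, we study the convolution
$$
W_n:=\sum_{k=0}^{n-1}\pr(T_g>k)\,\pr(\tau^+>n-1-k),
$$
which is identically $1$ for the zero boundary. An exact identity,
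\eqref{Wald} below, expresses $W_n$ through the reflected walk and shows that
$W_n\sim U_g(n)$. Karamata's theorem then undoes the convolution.

This identity and its use are the new step. The two inequalities in
Lemma~\ref{lem:U} are variants of Lemmas 7 and 8 in the arXiv version of
\cite{DSW19}, which in turn go back to \cite{DSW18}; we prove them in full. The
general plan of combining a Wald-type identity with a Tauberian theorem is
familiar from Novikov's work on first-passage times \cite{N81,N97}.

\section{Some facts from fluctuation theory}

From now on we assume \eqref{Spitzer}. Besides \eqref{tau0} and elementary
renewal theory, we use three classical results.

\smallskip\noindent
\emph{Harris' inequality} (\cite{H60}, \cite[Theorem 2.1]{EPW67}). Two
non-negative, coordinatewise non-decreasing functions $F_1,F_2$ of the
independent variables $X_1,\ldots,X_n$ satisfy $\e[F_1F_2]\ge\e F_1\,\e F_2$.

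\smallskip\noindent
\emph{Karamata's theorem} (\cite[Proposition 1.5.8 and Corollary 1.7.3]{BGT}).
Let $\gamma>0$, let $\ell$ be slowly varying, and let $b_n\ge0$. If
$b_n\sim n^{\gamma-1}\ell(n)$, then $\sum_{k<n}b_k\sim nb_n/\gamma$ and
$$
\sum_{n} b_nz^n\sim\frac{\Gamma(\gamma)}{(1-z)^{\gamma}}\,
\ell\Big(\frac1{1-z}\Big),\qquad z\uparrow1.
$$
Conversely, for monotone $b_n$ the last relation implies
$b_n\sim n^{\gamma-1}\ell(n)$.

\smallskip\noindent
\emph{Duality} (\cite[Sections XII.2 and XII.7]{F71}). Put
$q_n:=\pr(\tau^+>n)$. Reversing the order of the first $k$ increments gives
\begin{equation}\label{dual}
\pr\Big(S_k=\min_{0\le j\le k}S_j,\ S_k\in\cdot\Big)=\pr(\tau^+>k,\ S_k\in\cdot).
\end{equation}
Moreover,
\begin{equation}\label{SA}
\sum_{n\ge0}q_nz^n\sum_{n\ge0}\pr(\tau_0>n)z^n=\frac1{1-z},\qquad 0\le z<1.
\end{equation}

By \eqref{tau0}, \eqref{SA} and Karamata's theorem, $q_n$ is regularly varying
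of index $-\rho$, and
\begin{equation}\label{an}
a_n:=\sum_{k=0}^{n-1}q_k\sim\frac{nq_n}{1-\rho}
\sim\frac{1}{\Gamma(\rho)\Gamma(2-\rho)\,\pr(\tau_0>n)}.
\end{equation}
In particular, $a_n$ is regularly varying of index $1-\rho$, and \eqref{small}
is equivalent to $V(G_n)=o(a_n)$.

Being a renewal function, $V$ is finite, non-decreasing and subadditive:
$$
V(x+y)\le V(x)+V(y),\qquad x,y\in\mathbb R.
$$
The next lemma records the well-known harmonicity of $V$ (see, e.g.,
\cite{T89}) and its consequence for the reflected walk
$$
R_n:=\max_{0\le j\le n}(S_n-S_j).
$$

\begin{lemma}\label{lem:V}
For all $x\ge0$ and $n\ge0$,
\begin{equation}\label{harm}
\e V(x+X)=V(x)+\ind\{x=0\}
\end{equation}
and
\begin{equation}\label{ER}
\e V(R_n)=a_n.
\end{equation}
\end{lemma}

\begin{proof}
$V(x)$ is the mean number of $k\ge0$ with $S_k=\min_{j\le k}S_j>-x$. So, by
\eqref{dual}, $V(x)=\sum_{k\ge0}\pr(\tau^+>k,\,x+S_k>0)$ for all real $x$.
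Hence, for $x\ge0$,
\begin{align*}
\e V(x+X)&=\sum_{k\ge1}\pr(\tau^+\ge k,\,x+S_k>0)\\
&=V(x)-\ind\{x>0\}+\pr(x+S_{\tau^+}>0).
\end{align*}
The last probability equals $1$, which proves \eqref{harm}. Since
$R_{n+1}=\max\{R_n+X_{n+1},0\}$, we have $V(R_{n+1})=V(R_n+X_{n+1})$. Thus
$\e V(R_{n+1})=\e V(R_n)+\pr(R_n=0)$ by \eqref{harm}. As $\pr(R_n=0)=q_n$ by
\eqref{dual} and $V(R_0)=0$, this gives \eqref{ER}.
\end{proof}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}

\subsection{Preliminary estimates}
We abbreviate
$$
T:=T_g,\quad U:=U_g,\quad p_n:=\pr(T>n),\quad Z_n:=S_n-g_n,\quad v_n:=V(2G_n).
$$
The estimates of this subsection hold for an arbitrary boundary. We always have
$Z_n\le R_n+G_n$. On $\{T>n\}$ we have $\min_{j\le n}S_j\ge-G_n$, and hence
$R_n\le Z_n+2G_n$. By subadditivity,
\begin{equation}\label{RZ}
|V(R_n)-V(Z_n)|\le v_n\quad\text{on }\{T>n\}.
\end{equation}
In particular, $U(n)$ is finite. Also $U(n)\ge p_n$, because $Z_n>0$ on
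$\{T>n\}$.

\begin{lemma}\label{lem:U}
For $1\le m\le n$,
\begin{equation}\label{U1}
(a_n-v_n)p_n\le U(n)
\end{equation}
and
\begin{equation}\label{U2}
|U(n)-U(m)|\le v_np_m.
\end{equation}
\end{lemma}

\begin{proof}
Both $V(R_n)$ and $\ind\{T>n\}$ are non-decreasing functions of
$X_1,\ldots,X_n$. Therefore \eqref{ER}, Harris' inequality and \eqref{RZ} give
$$
a_np_n\le\e[V(R_n);T>n]\le U(n)+v_np_n,
$$
which is \eqref{U1}.

For $1\le k\le n$ we have $S_k+G_n>0$ on $\{T>k\}$. So, by \eqref{harm},
$M_k:=V(S_{k\wedge T}+G_n)$, $1\le k\le n$, is a martingale. Moreover,
$$
0\le M_k-V(Z_k)\ind\{T>k\}\le v_n.
$$
Indeed, on $\{T>k\}$ this follows from $0\le g_k+G_n\le2G_n$, and on
$\{T\le k\}$ from $S_T+G_n\le2G_n$. Integrate over $\{T>m\}$, with $k=m$ and
with $k=n$. We find that both $U(m)$ and $U(n)$ lie in $[A-v_np_m,A]$, where
$A:=\e[M_m;T>m]=\e[M_n;T>m]$.
\end{proof}

The next lemma is the key step.

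\begin{lemma}\label{lem:W}
For $1\le m\le n$,
$$
|W_n-U(n)|\le v_np_m+q_{n-m}\sum_{k=0}^{m-1}p_k.
$$
\end{lemma}

\begin{proof}
Fix $n$, and start the reflection at time $k$ instead of time $0$:
$$
R_{k,n}:=\max_{k\le j\le n}(S_n-S_j),\qquad 0\le k\le n.
$$
This variable depends only on $X_{k+1},\ldots,X_n$ and is distributed as
$R_{n-k}$. Furthermore, $R_n=R_{0,n}\ge R_{1,n}\ge\cdots\ge R_{n,n}=0$. Hence,
for $k<n$, the difference $V(R_{k,n})-V(R_{k+1,n})$ is non-negative, is
independent of $\{T>k\}$, and by \eqref{ER} has mean $q_{n-1-k}$. Multiply it
by $\ind\{T>k\}$, sum over $l\le k<n$ and take expectations. The sum
telescopes, and we obtain
\begin{equation}\label{Wald}
\sum_{k=l}^{n-1}p_kq_{n-1-k}
=\e\big[V(R_{l,n})-V(R_{T\wedge n,n});\,T>l\big],\qquad 0\le l\le n.
\end{equation}

Take $l=0$ and keep only the event $\{T>n\}$. By \eqref{RZ},
$$
W_n\ge\e[V(R_n);T>n]\ge U(n)-v_np_n\ge U(n)-v_np_m.
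$$

Now take $l=m$. On $\{T>n\}$ the integrand in \eqref{Wald} is at most
$V(R_n)\le V(Z_n)+v_n$. On $\{m<T\le n\}$ we have $S_j\ge-G_n\ge S_T-2G_n$ for
$m\le j<T$. Thus $R_{m,n}\le R_{T,n}+2G_n$, and the integrand is at most $v_n$.
Consequently,
$$
\sum_{k=m}^{n-1}p_kq_{n-1-k}\le U(n)+v_np_m.
$$
In the remaining terms of $W_n$ we have $k<m$, so $q_{n-1-k}\le q_{n-m}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
We already know that $0<p_n\le U(n)<\infty$. By \eqref{small} and \eqref{an},
$v_n\le2V(G_n)=o(a_n)$. So \eqref{U1} gives
\begin{equation}\label{upper}
p_n\le 2U(n)/a_n\quad\text{for all large }n.
\end{equation}
Fix $\varepsilon\in(0,1)$. Since $a_n=O(a_{[\varepsilon n]})$, it follows that
\begin{equation}\label{error}
v_np_m=o(U(m))\quad\text{uniformly in }[\varepsilon n]\le m\le n.
\end{equation}
By \eqref{U2}, $U(n)/U(m)\to1$ uniformly in the same range. Thus $U$ is slowly
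varying.

The right-hand side of \eqref{upper} is therefore regularly varying of index
$\rho-1>-1$. By Karamata's theorem and \eqref{an}, there is a constant $C$ such
that $\sum_{k<m}p_k\le CU(m)/q_m$ for all $m\ge1$. Apply Lemma~\ref{lem:W} with
$m=[\varepsilon n]$. In view of \eqref{error} and $U(m)\sim U(n)$,
$$
\limsup_{n\to\infty}\Big|\frac{W_n}{U(n)}-1\Big|
\le C\lim_{n\to\infty}\frac{q_{n-m}}{q_m}
=C\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^{\rho}.
$$
Letting $\varepsilon\downarrow0$, we get $W_n\sim U(n)$.

It remains to pass to generating functions. Extend $U$ by $U(t):=U([t])$, put
$t=1/(1-z)$ and let $z\uparrow1$. Karamata's theorem with $\gamma=1$ gives
$$
z\sum_{n\ge0}p_nz^n\sum_{n\ge0}q_nz^n=\sum_{n\ge1}W_nz^n\sim\frac{U(t)}{1-z}.
$$
Dividing by \eqref{SA} and using \eqref{tau0}, we arrive at
$$
\sum_{n\ge0}p_nz^n\sim U(t)\sum_{n\ge0}\pr(\tau_0>n)z^n
\sim\Gamma(\rho)\,t^{\rho}L(t)U(t).
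$$
Since $p_n$ is monotone, the converse part of Karamata's theorem yields
$p_n\sim n^{\rho-1}L(n)U(n)$. This is \eqref{main}.\qed

\subsection{Proof of Theorem~\ref{T1}}
By Theorem~\ref{T2} and \eqref{an}, we only have to check that
$V(G_n)=o(a_n)$. It follows from \eqref{harm} that $\e V(x+X)\ge V(x)$ for all
real $x$. Iterating this and using subadditivity, we get
$$
V(x)\le\e V(x+S_m)\le V(x)\pr(S_m>-x)+\e V(S_m).
$$
Since $S_m\le R_m$, \eqref{ER} gives
$$
V(x)\pr(S_m\le-x)\le a_m.
$$
Take $x=G_n$ and $m=[\varepsilon n]$. As $c_n$ is regularly varying of positive
index, $g_n=o(c_n)$ implies $G_n=o(c_n)=o(c_m)$. The law of $Y$ is continuous,
so $\pr(S_m\le-G_n)\to1-\rho$. Therefore
$$
\limsup_{n\to\infty}\frac{V(G_n)}{a_n}\le\frac{\varepsilon^{1-\rho}}{1-\rho},
$$
and we let $\varepsilon\downarrow0$.\qed

\begin{remark*}
The convention for $V$ at its jumps is immaterial. Passing to the
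right-continuous version changes $U_g(n)$ by at most $V(0+)p_n$, which is
$o(U_g(n))$ by \eqref{upper}.
\end{remark*}

\end{document}
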